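\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\G}{\mathcal{G}}
\newcommand{\la}{\lambda}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}

\begin{document}

\title{The Best Constant in the $p$-Adic van der Corput Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 43A70, Secondary 11L07}
\keywords{Van der Corput lemma, $p$-adic, complete exponential sums, best constant}

\begin{abstract}
We determine the best constant in van der Corput's lemma for polynomials of degree $n$ over $\Q$, up to a factor $\exp(O(n^{-1}\log p))$. It tends to $p^{1/(p-1)}$, at a rate governed by the base $p$ digits of $n$. We also give an asymptotically sharp bound that is uniform in $p$.
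\end{abstract}

\maketitle

\section{Introduction}

Van der Corput's lemma \cite{van} controls an oscillatory integral by a single derivative of its phase. Over the real numbers, the size of the constant is well understood. Its linear growth was found by G.I. Arhipov, A.A. Karacuba and V.N. Cubarikov \cite{ar}, and the following asymptotically sharp form is due to K. Rogers \cite{ro2}.

\begin{lemma}
There are constants $c_n\sim 4n/e$ such that
$$
\Big|\int_a^b e^{if(x)}\,dx\Big|\le \frac{c_n}{\la^{1/n}}
$$
whenever $f$ is real, $n\ge2$ and $|f^{(n)}|\ge\la>0$ on $(a,b)$.
\end{lemma}

We study the corresponding question over $\Q$. Let $C(p,n)$ be the least constant for which
$$
\Big|\int_B\chi(a_0+a_1x+\dots+a_nx^n)\,dx\Big|\le\frac{C(p,n)}{|a_n|_p^{1/n}}
$$
for every ball $B\subset\Q$ and every polynomial of degree $n$. The main result of Rogers \cite{ro} is that $C(p,n)\le 2p^n$. R. Cluckers \cite{cl} later treated analytic phases.

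These integrals are normalised complete exponential sums, so the best known bounds come from work on Hua's estimate \cite{hua}. T. Cochrane and Z. Zheng \cite{cz} obtained $C(p,n)\le4.41$, and Cochrane \cite{co} lowered this to $2.815$. For fixed $p$, Theorem~1.1 of \cite{co} (restated in \cite[Theorem 6.2]{ck}) gives $\limsup_n C(p,n)\le\kappa_p$, where
$$
\kappa_2=2^{19/17},\qquad \kappa_3=3^{3/5},\qquad \kappa_p=p^{2/(p+1)}\quad(p\ge5).
$$
In the other direction, the phase $\binom xn$ shows that $C(p,n)\ge|n!|_p^{-1/n}$, which tends to the smaller number $p^{1/(p-1)}$. For the related problem of counting solutions of a congruence, the best constant was found asymptotically by S.V. Konyagin \cite{ko}.

We will show that $p^{1/(p-1)}$ is the true limit, and then find the next term. For this it is natural to measure the phase by $\la=|f^{(n)}|_p=|n!a_n|_p$, as in the real case. Let $M(p,n)=|n!|_p\,C(p,n)^n$, which is the least constant in
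$$
\Big|\int_B\chi(f(x))\,dx\Big|\le\Big(\frac{M(p,n)}{\la}\Big)^{1/n}.
$$
The bounds above allow $M(p,n)$ to grow exponentially in $n$. We prove that $M(p,n)\le(n-1)^2$ for all $p$ and all $n\ge2$. For each fixed $p$ we find the exact order of magnitude,
$$
M(p,n)\asymp_p\frac{n}{w_p(n)},
$$
where $w_p(n)$ is one more than the number of base $p$ digits of $n-1$ that differ from $p-1$. Finally, the best bound of the form $(c+o(1))n^2$ that holds for all primes at once has $c=1/e$.

We do not find the exact value of $M(p,n)$ for $n\ge3$, nor its order for every $p$ growing with $n$. For $n<p<n^2$ that problem involves sums modulo $p$ beyond the range of Weil's bound. For small $n$, the constants of \cite{co} can be better than our explicit one.

\section{Notation for the $p$-Adic Numbers}

We write $|x|_p=p^{-v(x)}$ for the $p$-adic norm, and $\Zp$ for the unit ball, which has measure $1$. The character $\chi$ of $\Q$ has kernel $\Zp$, and $\chi(x)=e^{2\pi ix}$ for $x\in\Z[1/p]$. The constants implied by $\ll$ and $O$ are absolute.

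For $f(x)=\sum a_jx^j\in\Q[x]$, put
$$
I(f)=\int_{\Zp}\chi(f(x))\,dx,\qquad \|f'\|=\max_j|ja_j|_p.
$$
The substitution $x\mapsto x_0+p^rx$ leaves $|a_n|_p\,|\int_B\chi(f)|^n$ unchanged, so
$$
M(p,n)=\sup_{\deg f=n}|n!a_n|_p\,|I(f)|^n.
$$
As $\binom xn$ maps $\Zp$ into $\Zp$, we have $M(p,n)\ge1$.

We need three standard facts. The first is Legendre's formula
\begin{equation}\label{leg}
v(N!)=\lfloor N/p\rfloor+v(\lfloor N/p\rfloor!)=\frac{N-s(N)}{p-1},
\end{equation}
where $s(N)$ is the sum of the base $p$ digits of $N$. The second is that, for $h\in p\Zp$,
\begin{equation}\label{shift}
\text{every coefficient of $(x+h)^j-x^j$ has norm at most $|jh|_p$},
\end{equation}
because $\binom jkh^k=jh\binom{j-1}{k-1}h^{k-1}/k$. The third is Weil's bound \cite{we}: if $F\in\F[x]$ has degree $k$, where $1\le k<p$, then $|\sum_{x\in\F}e^{2\pi iF(x)/p}|\le(k-1)\sqrt p$.

\section{Sharp $p$-Adic van der Corput Lemmas}

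Our results are as follows. The first is proved in this section, and the others in Sections~\ref{digits} and~\ref{uniform}.

\begin{theorem}\label{A}
Suppose that $n\ge2$. Then $M(p,n)\le(n-1)^2$. If $n\ge3$, then moreover every $f\in\Q[x]$ of degree $n$ satisfies
$$
|I(f)|\le\Big(\frac{(n-1)^2}{|(n-1)!|_p\,\|f'\|}\Big)^{1/n}.
$$
\end{theorem}

\begin{theorem}\label{B}
There is an absolute constant $A$ such that, for all $p$ and all $n\ge2$,
$$
\frac{1}{5p^2}\,\frac{n}{w_p(n)}\le M(p,n)\le Ap^2\,\frac{n}{w_p(n)}
\qquad\text{and}\qquad M(p,n)\le Apn.
$$
\end{theorem}

\begin{theorem}\label{C}
We have $\displaystyle\limsup_{n\to\infty}\,\sup_p\frac{M(p,n)}{n^2}=\frac1e$.
\end{theorem}

Thus for fixed $p$, the order of $M(p,n)$ is $n$ when $n=p^k$, but only $n/\log n$ when $n=p^k+1$. We record two consequences before giving the proofs.

\begin{cor}
Suppose that $n\ge2$. Then $C(p,n)\le p^{1/(p-1)}(n-1)^{2/n}$, and
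$$
\log C(p,n)=\frac{\log p}{p-1}+\frac1n\Big(\log\frac n{w_p(n)}-\frac{s(n)\log p}{p-1}+O(\log p)\Big).
$$
In particular, $C(p,n)\to p^{1/(p-1)}$ as $n\to\infty$.
\end{cor}

\begin{proof}
By \eqref{leg}, $C(p,n)^n=M(p,n)\,p^{(n-s(n))/(p-1)}$. Now apply Theorems~\ref{A} and~\ref{B}.
\end{proof}

The same limit holds for the best constant in Hua's estimate modulo the powers of a fixed prime.

\begin{cor}
Suppose that $f$ has degree $n\ge3$, and let $\Lambda=\max_{j\ge1}|a_j|_p$. Then
$$
|I(f)|\le\frac{p^{1/(p-1)}n^{3/n}}{\Lambda^{1/n}},
$$
and the best constant in this inequality tends to $p^{1/(p-1)}$ as $n\to\infty$.
\end{cor}

\begin{proof}
As $\|f'\|\ge\Lambda/n$, the bound follows from Theorem~\ref{A} and \eqref{leg}. For $f=\binom xn$ we have $I(f)=1$ and $\Lambda=|n!|_p^{-1}$.
\end{proof}

To prove Theorem~\ref{A} we split $\Zp$ into residue classes, as in \cite{hua,cz,ro}. We need a family of phases that is preserved by this operation. For integers $d\ge0$ and $V$, say that $f$ has \emph{type} $(d,V)$ if
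$$
|(d+1)a_{d+1}|_p=p^V\qquad\text{and}\qquad|ja_j|_p\le p^{V+d+1-j}\quad\text{for all }j>d+1.
$$
Say that $f$ is \emph{$(d,V)$-admissible} if either $d\ge1$ and $f$ has type $(d,V)$, or $d\ge2$, $\deg f\le d+1$ and $\|f'\|=p^V$. We regard $(d,V)$ as part of the data, and set
$$
\la(f)=p^V|d!|_p,\qquad E(f)=\la(f)\,|I(f)|^{d+1}.
$$
A polynomial of degree $n$ has type $(n-1,V)$ with $\la(f)=|n!a_n|_p$. Both parts of Theorem~\ref{A} therefore follow from the inequality
\begin{equation}\label{main}
E(f)\le d^2\qquad\text{for every $(d,V)$-admissible }f.
\end{equation}

\begin{lemma}\label{split}
Suppose that $f$ has type $(d,V)$ or is $(d,V)$-admissible, and write $\|f'\|=p^W$, so that $W\ge V$. For $0\le c<p$, let $f_c(x)=f(c+px)$. Then $\|f_c'\|<\|f'\|$, and $f_c$ has type $(\nu_c,W-1-\nu_c)$, where $\sum_c\nu_c\le d$.
\end{lemma}

\begin{proof}
The reduction of $p^Wf'$ modulo $p$ is nonzero and has degree at most $d$. Let $\nu_c$ be its order of vanishing at $c$. Then $p^Wf'(c+x)=\sum b_ix^i$, where $b_i\in\Zp$ and $b_{\nu_c}$ is a unit. The coefficient of $x^{j-1}$ in $f_c'$ is $p^{j-W}b_{j-1}$. Its norm is at most $p^{W-j}$, with equality when $j=\nu_c+1$.
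\end{proof}

\begin{lemma}\label{vanish}
Suppose that $f$ has type $(0,V)$, where either $V\ge2$, or $V=1$ and $p$ is odd. Then $I(f)=0$.
\end{lemma}

\begin{proof}
Let $h=p^{V-1}$. We claim that $f(x+h)-f(x)-a_1h\in\Zp$ for $x\in\Zp$. For $V\ge2$ this follows from \eqref{shift}. For $V=1$ and odd $p$, it holds because $|a_j|_p\le p^{2-j}/|j|_p\le1$ for $j\ge2$. Hence $I(f)=\chi(a_1h)I(f)$, and $\chi(a_1h)\ne1$.
\end{proof}

Call $f$ \emph{shallow} if $\|f'\|\le p$ when $p$ is odd, or $\|f'\|\le4$ when $p=2$. Suppose that $f$ is $(d,V)$-admissible and not shallow, and that $I(f)\neq0$. In the sum $I(f)=p^{-1}\sum_cI(f_c)$, the terms with $\nu_c=0$ vanish by Lemma~\ref{vanish}. Among the others, choose $g=f_c$ to maximise $|I(f_c)|/\nu_c$. Then $g$ has type $(\nu,V')$, where
\begin{equation}\label{step}
1\le\nu\le d,\qquad V\le V'+\nu+1,\qquad|I(f)|\le\frac{d}{p\nu}|I(g)|.
\end{equation}
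As $\|g'\|<\|f'\|$, repeating this step eventually gives a shallow phase.

\begin{lemma}\label{shallow}
Suppose that $f$ is $(d,V)$-admissible and shallow, with $V\ge1$. Then $|I(f)|\le dp^{-V/2}$. If $p\ge d+3$, then $|I(f)|=|p^{-1}\sum_{x\in\F}e^{2\pi iF(x)/p}|$, where $F$ is the reduction of $p(a_1x+\dots+a_{d+1}x^{d+1})$ modulo $p$.
\end{lemma}

\begin{proof}
Suppose that $p\ge d+3$, so that $V=1$. For $j\ge d+2$ we have $v(j)\le j-d-2$, and so $a_j\in\Zp$. This gives the formula. As $F$ is not constant, Weil's bound gives the inequality.

If $p<d+3$, the inequality is trivial unless $d=1$ and $p\le3$. When $d=1$ and $p=3$, we have $|a_3|_p\le3$ and $a_j\in\Zp$ for $j\ge4$. When $d=1$ and $p=2$, we have $|a_3|_p\le2$, $|a_4|_p\le2^V<|a_2|_p$ and $a_j\in\Zp$ for $j\ge5$. Now $x^3\equiv x\pmod 6$ and $x^4\equiv x^2\pmod4$. So in both cases we may replace $f$ by a quadratic with leading coefficient $b$, where $|2b|_p=p^V$. Then
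$$
|I(f)|^2\le\int_{\Zp}\Big|\int_{\Zp}\chi(2bhx)\,dx\Big|\,dh=p^{-V}.\qedhere
$$
\end{proof}

The next lemma is the heart of the argument. For real $u\ge1$, define
$$
T(u)=v(\lfloor u\rfloor!)+\lfloor\tfrac12+\log_pu\rfloor.
$$
Cochrane's constants $\kappa_2$, $\kappa_3$ and $\kappa_p$ are the values of $p^{T(d)/(d+1)}$ at $d=16$, $9$ and $p$, so the lemma can be viewed as a form of his estimate that keeps track of the degree.

\begin{lemma}\label{key}
Suppose that $f$ is $(d,V)$-admissible and $I(f)\ne0$. Then
$$
V\le T\big(d/|I(f)|\big).
$$
\end{lemma}

\begin{proof}
The function $T$ is nonnegative and nondecreasing, with $T(\sqrt p)\ge1$ and $T(p)=2$. So for shallow $f$ the result follows from Lemma~\ref{shallow}. Otherwise take $g$ as in \eqref{step}, and put $u=\nu/|I(g)|\ge\nu$. By induction on $\|f'\|$ we have $V'\le T(u)$. As $d/|I(f)|\ge pu$, formula \eqref{leg} gives
$$
T\big(d/|I(f)|\big)\ge T(pu)=T(u)+\lfloor u\rfloor+1\ge V'+\nu+1\ge V.\qedhere
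$$
\end{proof}

From now on we write $q=\min\{p,3\}$, so that $p^{1/(p-1)}\le q^{1/(q-1)}\le2$.

\begin{lemma}\label{large}
Suppose that $f$ is $(d,V)$-admissible and $I(f)\ne0$. Put $y=1/|I(f)|$, $u=dy$ and $m=\lfloor u\rfloor-d$. Then
\begin{enumerate}
\item[(a)] $\la(f)\le u^2q^{(u-d)/(q-1)}$;
\item[(b)] $E(f)\le\sqrt p\,(d+1)$ if $m=0$;
\item[(c)] $E(f)\le d^2y^{1-d}$ if $m\le1$;
\item[(d)] $E(f)\le d^2y^{1-d}q^{((y-1)d-2)/(q-1)}$ if $m\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=\log_pu\ge0$. By Lemma~\ref{key},
$$
\log_p\la(f)\le v\big((d+1)\cdots(d+m)\big)+\lfloor z+\tfrac12\rfloor.
$$
Recall that $\lfloor z\rfloor+\lfloor z+\frac12\rfloor=\lfloor2z\rfloor$. If $m=0$, we obtain $\la(f)\le\min\{\sqrt p\,u,u^2\}$. Suppose that $m\ge1$. Among $d+1,\dots,d+m$ there are at most $\lfloor(m-1)/p^i\rfloor+1$ multiples of $p^i$, and none if $i>z$. The valuation of the product is therefore at most $v((m-1)!)+\lfloor z\rfloor$, and so
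$$
\la(f)\le u^2p^{v((m-1)!)}.
$$
All four bounds follow, as $m\le u-d$, and $v((m-1)!)\le(m-2)/(p-1)$ when $m\ge2$.
\end{proof}

These bounds are efficient only when $|I(f)|$ is large. Our last lemma reduces to that case.

\begin{lemma}\label{descent}
Suppose that $f$ is $(d,V)$-admissible, $I(f)\ne0$ and $0<\theta<1$. Then there is a $(d',V')$-admissible $g$, with $d'\le d$, which is shallow or satisfies $|I(g)|>\theta$, such that
$$
E(f)\le\frac d{d'}\,(e\theta)^{d-d'}\,\Big|\frac{d!}{d'!}\Big|_p\,E(g).
$$
If $f$ has type $(d,V)$, then $g$ has type $(d',V')$.
\end{lemma}

\begin{proof}
If $f$ is shallow or $|I(f)|>\theta$, take $g=f$. Otherwise take $g$ as in \eqref{step}. Since $(d/\nu)^\nu\le e^{d-\nu}$,
$$
p^V|I(f)|^{d+1}\le p^{V'+\nu+1}\Big(\frac{d|I(g)|}{p\nu}\Big)^{\nu+1}\theta^{d-\nu}\le\frac d\nu(e\theta)^{d-\nu}\,p^{V'}|I(g)|^{\nu+1}.
$$
We repeat this until one of the two conditions holds. The factors telescope.
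\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We prove \eqref{main}. Suppose first that $f$ is shallow or that $|I(f)|\ge1/q$. If $f$ is shallow, then $E(f)\le1$ when $V\le0$, and otherwise $E(f)\le p^V|I(f)|^2\le d^2$ by Lemma~\ref{shallow}. If $|I(f)|\ge1/q$, we use Lemma~\ref{large} with $1\le y\le q$. For $m\le1$, part (c) gives \eqref{main}. For $m\ge2$, convexity gives $q^{(y-1)/(q-1)}\le y$, so that part (d) yields $E(f)\le d^2yq^{-2/(q-1)}$. This is at most $d^2$ for odd $p$, and at most $d^2/2$ for $p=2$.

When $p=2$, the same phases also satisfy
\begin{equation}\label{two}
E(f)\le\tfrac2e\,d(d+1).
\end{equation}
For $d=1$ this follows from \eqref{main}. For $d\ge2$, we have $E(f)\le4$ if $f$ is shallow, $E(f)\le\sqrt2(d+1)$ if $m=0$, $E(f)\le d^2(1+1/d)^{1-d}\le\frac23d^2$ if $m=1$, and $E(f)\le d^2/2$ if $m\ge2$. Each of these implies \eqref{two}.

Now let $f$ be any admissible phase with $I(f)\ne0$. For odd $p$, Lemma~\ref{descent} with $\theta=1/e$ gives $E(f)\le(d/d')E(g)\le dd'\le d^2$. For $p=2$, take $\theta=1/2$. If $d'=d$, then $E(f)\le E(g)\le d^2$. If $d'<d$, we use $v(d!/d'!)\ge\lfloor(d-d')/2\rfloor$ and $(e/2)^2<2$ to obtain
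$$
E(f)\le\frac d{d'}\cdot\frac e2\cdot E(g)\le d(d'+1)\le d^2,
$$
by \eqref{two}.
\end{proof}

\section{The Digits of the Degree}\label{digits}

In this section we prove Theorem~\ref{B}. The main case is when $|I(f)|$ is close to $1$, so we put $\delta(f)=1-|I(f)|$. Let $\omega(d)$ be the number of base $p$ digits of $d$ that differ from $p-1$. Let $\omega_j(d)$ be the same count among the last $j$ digits, including leading zeros if necessary. We write $\Delta f(x)=f(x+1)-f(x)$.

\begin{lemma}\label{gap}
Suppose that $f$ has type $(d,V)$ and $\la(f)\ge p^2$. Then $\delta(f)\ge2p^{-2}4^{-d}$.
\end{lemma}

\begin{proof}
Write $\la(f)=p^\ell$, let $h=p^{\ell-1}$, and consider $\Delta^d(f(x+h)-f(x))$ for $x\in\Zp$. The terms $a_jx^j$ with $j\le d$ contribute nothing. The term with $j=d+1$ contributes $(d+1)!\,a_{d+1}h$, which has norm $p$. As $\Delta^d$ maps $\Zp[x]$ into $d!\,\Zp[x]$, the remaining terms contribute an element of $\Zp$, by \eqref{shift}.

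Choose $z\in\mathbb C$ with $|z|=1$ and $zI(f)=|I(f)|$, and put $\varphi=z\chi(f)$. We have shown that a product of $2^d$ translates of $\varphi$ and $2^d$ translates of $\overline\varphi$ is identically equal to a $p$th root of unity $\zeta\neq1$. Therefore
$$
\frac4p\le|\zeta-1|\le2^{d+1}\int_{\Zp}|\varphi-1|\le2^{d+1}\Big(\int_{\Zp}|\varphi-1|^2\Big)^{1/2}=2^{d+1}\sqrt{2\delta(f)}.\qedhere
$$
\end{proof}

The next lemma shows that every digit other than $p-1$ either doubles the number of balls on which $\la$ stays large, or increases $\la$ on one of them. The count is modelled on the weight inequality for polynomials of J.L. Massey, D.J. Costello and J. Justesen \cite{mcj}.

\begin{lemma}\label{branch}
Suppose that $f$ has type $(d,V)$ and $j\ge0$. There is a subfamily $\G$ of the $p^j$ phases $f(c+p^jx)$, $0\le c<p^j$, together with integers $\gamma_g\ge0$, such that each $g\in\G$ has a type $(d_g,V_g)$ with $d_g\le d/p^j$, and
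$$
\la(g)\ge p^{\gamma_g-j}\la(f),\qquad\sum_{g\in\G}2^{\gamma_g}\ge2^{\omega_j(d)},\qquad\sum_{g\in\G}\delta(g)\le p^j\delta(f).
$$
\end{lemma}

\begin{proof}
The last inequality holds for any subfamily, by the triangle inequality. For the rest we use induction on $j$, the case $j=0$ being trivial. Write $d=pb+d_0$, where $0\le d_0<p$. If $\nu_c\le b$ in Lemma~\ref{split}, then \eqref{leg} gives
$$
\la(f_c)\ge p^{V-1}|(p\nu_c)!|_p=p^{\gamma_c-1}\la(f),\qquad\text{where}\quad\gamma_c=\sum_{\nu_c<t\le b}(1+v(t)).
$$
By the induction hypothesis, it suffices to show that
\begin{equation}\label{count}
\sum_{c\,:\,\nu_c\le b}2^{\gamma_c+\omega_{j-1}(\nu_c)}\ge2^{\omega_j(d)}.
\end{equation}
Passing from $t$ to $t-1$ creates exactly $v(t)$ new digits equal to $p-1$, so that $\omega_{j-1}(t-1)\ge\omega_{j-1}(t)-v(t)$. Hence
$$
\gamma_c+\omega_{j-1}(\nu_c)\ge\omega_{j-1}(b)+b-\nu_c.
$$
Also $\omega_j(d)=\omega_{j-1}(b)$ if $d_0=p-1$, and $\omega_j(d)=\omega_{j-1}(b)+1$ otherwise. If some $\nu_c<b$, that term alone gives \eqref{count}. If not, then $\sum\nu_c\le d$ forces $\nu_c=b$ for at least $p-d_0$ values of $c$, and \eqref{count} follows again.
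\end{proof}

\begin{lemma}\label{near}
Suppose that $f$ has type $(d,V)$, where $d\ge1$, and that $\delta(f)\le1/10$. Then $E(f)\ll pd$ and $E(f)\ll p^2d/w$, where $w=1+\omega(d)$.
\end{lemma}

\begin{proof}
Write $\delta=\delta(f)$. Let $j$ be the largest integer with $p^j\le d$ and $p^j\delta\le1/10$, so that $d/p^j\le p\max\{1,10d\delta\}$. Take any $g\in\G$ from Lemma~\ref{branch}. Then $\la(f)\le p^j\la(g)$ and $\delta(g)\le p^j\delta\le1/10$.

If $d_g=0$, then $\la(g)\le p$ by Lemma~\ref{vanish}. If $d_g\ge1$, then $u=d_g/|I(g)|$ satisfies $u\le\frac{10}9d/p^j$ and $u-d_g=u\delta(g)\le\frac{10}9d\delta$. Lemma~\ref{large}(a) then gives $\la(g)\le u^2e^{0.8d\delta}$. In both cases $\la(f)\ll pd(1+d\delta)e^{0.8d\delta}$. As $E(f)\le\la(f)e^{-d\delta}$, we obtain
\begin{equation}\label{decay}
E(f)\ll\frac{pd}{1+d\delta}.
\end{equation}
This proves the first bound. It also proves the second unless $w\ge4\log_2p$, which we now assume.

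This time let $j$ be the least integer with $p^j>12d/w$, and put $D=\lfloor d/p^j\rfloor$. Then $p^j\le12pd/w$ and $D<w/12$. As $D$ has at most $D$ digits, $\omega_j(d)\ge w-1-D$. If $\la(f)\le p^{j+1}$, the second bound is immediate. Otherwise Lemma~\ref{branch} gives a family $\G$ with $\la(g)\ge p^{2+\gamma_g}$ and $d_g\le D$. We claim that $\sum_{g\in\G}\delta(g)\ge1/2$.

Suppose that $\gamma_g\ge3D$ for some $g$. If $d_g=0$, then $I(g)=0$ by Lemma~\ref{vanish}. If $d_g\ge1$, then \eqref{main} gives $|I(g)|^{d_g+1}\le d_g^22^{-3d_g-2}\le2^{-d_g-1}$. Either way $\delta(g)\ge1/2$. If there is no such $g$, then $\G$ has at least $2^{w-1-4D}$ members, and Lemma~\ref{gap} gives
$$
\sum_{g\in\G}\delta(g)\ge2^{w-6D}p^{-2}\ge2^{w/2}p^{-2}\ge1.
$$
This proves the claim. It follows that $d\delta\ge d/(2p^j)\ge w/(24p)$, and \eqref{decay} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
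We begin with the upper bounds. Let $f$ have degree $n=d+1$, with $I(f)\ne0$, and write $w=w_p(n)=1+\omega(d)$. Apply Lemma~\ref{descent} with $\theta=1/e$ if $p$ is odd, and $\theta=0.51$ if $p=2$. Put $w'=1+\omega(d')\le2d'$. The resulting phase $g$ satisfies
\begin{equation}\label{terminal}
E(g)\ll pd'\qquad\text{and}\qquad E(g)\ll p^2d'/w'.
\end{equation}
Indeed, if $g$ is shallow then $E(g)\le2p$, and if $\delta(g)\le1/10$ then Lemma~\ref{near} applies. In the remaining case $y=1/|I(g)|$ lies in $[10/9,1/\theta]$, a compact subinterval of $(1,q)$. By strict convexity and Lemma~\ref{large}(a),
$$
E(g)\le d'^2y\big(q^{(y-1)/(q-1)}/y\big)^{d'}\ll1.
$$

Now let $\sigma=v(d!/d'!)$. If $d'<d$ and the highest digit at which they differ is in position $i$, then $(d',d]$ contains a multiple of $p^i$. Thus $i\le\sigma$, and so $w\le w'+\sigma+1\le(\sigma+2)w'$. On the other hand,
$$
(e\theta)^{d-d'}p^{-\sigma}\ll\frac1{\sigma+2}.
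$$
This is clear for odd $p$. For $p=2$ it holds because $d-d'\le2\sigma+1$ and $(0.51e)^2<2$. Lemma~\ref{descent} and \eqref{terminal} now give $E(f)\ll pd$ and $E(f)\ll p^2d/w$.

For the lower bound we construct a phase that is periodic and very small modulo $1$. Examples of this kind with period $p$ are due to Hua and Mit'kin (see \cite[Section 8]{ck}); here the period will be about $n/w$.

As $M(p,n)\ge1$, we may assume that $n\ge4p^2w$. Let $Q=p^k$ be the largest power of $p$ not exceeding $n/(4pw)$, so that $k\ge1$. Write
$$
n=t\,p^{k-1}(p-1)-r,\qquad0\le r<p^{k-1}(p-1),\qquad r=\sum_{i<k}r_ip^i,
$$
where the $r_i$ are the digits of $r$. Then $t\ge4pw\ge8$. Since $r+(n-1)\equiv-1\pmod{p^{k-1}}$, for $i<k-1$ the digit $r_i$ vanishes whenever the corresponding digit of $n-1$ is $p-1$. Hence $s(r)\le pw\le t/4$.

Let $U=(\Z/Q\Z)^\times$. For $0\le i<k$, let $U_i$ consist of the $p^i$ classes $a\equiv1\pmod{p^{k-i}}$. Put $n_a=t-\sum_{i\,:\,a\in U_i}r_i$, so that $n_a\ge0$ and $\sum_{a\in U}n_a=n$. For $Q$th roots of unity $\zeta\ne1$ and $x\in\Z$, define
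$$
H(\zeta)=\prod_{a\in U}(\zeta^a-1)^{-n_a},\qquad\psi(x)=\frac1Q\sum_{\zeta\ne1}H(\zeta)\zeta^x.
$$
Each $\psi(x)$ is Galois invariant, and each $p/(\zeta^a-1)$ is an algebraic integer. Thus $\psi(x)\in\Z[1/p]$.

If $a,a'$ are positive integers with $aa'\equiv1\pmod Q$, then
$$
\frac{\zeta-1}{\zeta^a-1}=1+\zeta^a+\dots+\zeta^{a(a'-1)}.
$$
So there is a polynomial $P$ with integer coefficients such that $(\zeta-1)^nH(\zeta)=P(\zeta)$ for all $\zeta\ne1$, and $p\nmid P(1)$. It follows that
$$
\Delta^n\psi(x)=\frac1Q\sum_{\zeta\ne1}P(\zeta)\zeta^x\equiv-\frac{P(1)}Q\pmod\Z,
$$
and that all higher differences of $\psi$ are integers. Therefore
$$
f(x)=\sum_{j=0}^n\Delta^j\psi(0)\binom xj
$$
has degree $n$, with $|n!a_n|_p=Q$, and $f(x)\equiv\psi(x)\pmod\Z$ for all integers $x\ge0$. By continuity, $I(f)=Q^{-1}\sum_{x\bmod Q}e^{2\pi i\psi(x)}$.

It remains to show that $\psi$ is small. Suppose that $\zeta$ has order $p^{k-l}$, where $0\le l<k$. Then
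$$
\prod_{a\in U}|\zeta^a-1|=p^{p^l}\qquad\text{and}\qquad\prod_{a\in U_i}|\zeta^a-1|\le2^{p^l}.
$$
The inequality is trivial if $i\le l$, while for $i>l$ the product equals $|\zeta^{p^{i-l}}-1|^{p^l}$. Hence $|H(\zeta)|\le(2^{s(r)}p^{-t})^{p^l}\le2^{-3t/4}$. By Parseval's identity, $\sum_{x\bmod Q}\psi(x)^2\le2^{-3t/2}$, so that $\operatorname{Re}I(f)\ge1-2\pi^22^{-3t/2}/Q$. As $n\le tQ$ and $t\ge8$,
$$
|I(f)|^n\ge1-2\pi^2t\,2^{-3t/2}\ge\tfrac45.
$$
Thus $M(p,n)\ge\frac45Q\ge n/(5p^2w)$.
\end{proof}

\section{Uniformity in the Prime}\label{uniform}

For Theorem~\ref{C} we need a nontrivial bound for sums modulo $p$ when the degree is close to $\sqrt p$. We obtain one by combining I.M. Vinogradov's bilinear method \cite{vi} with L.J. Mordell's count of solutions \cite{mo}.

\begin{lemma}\label{bilinear}
Suppose that $F\in\F[x]$ has degree $d+1$, where $1\le d<p-1$, and let $S=p^{-1}\sum_{x\in\F}e^{2\pi iF(x)/p}$. Then $|S|^d\le(d!)^{1/d}p^{-1/2}$.
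\end{lemma}

\begin{proof}
Write $e_p(x)=e^{2\pi ix/p}$ and $\gamma(x)=(x,\dots,x^d)$. Then
$$
F(x+y)=F(x)+F(y)-F(0)+\Phi(\gamma(x),\gamma(y)),
$$
where $\Phi$ is a bilinear form on $\F^d$. Its matrix is triangular about the antidiagonal, and the antidiagonal entries are nonzero, so $\Phi$ is nondegenerate. Let $\mu$ be the distribution of $\gamma(x_1)+\dots+\gamma(x_d)$ for independent uniform $x_i\in\F$. By Newton's identities this sum determines the $x_i$ up to order, so $\sum\mu^2\le\max\mu\le d!/p^d$.

Now $S$ is the average of $e_p(F(x+y))$ over $x$ and $y$. Applying H\"older's inequality in $y$ and expanding the $d$th power, we find unimodular numbers $\beta(y)$ such that
$$
|S|^d\le\sum_X\mu(X)\Big|\frac1p\sum_y\beta(y)e_p\big(\Phi(X,\gamma(y))\big)\Big|.
$$
Doing the same in $X$, we find $a$ and $b$, with $|a|,|b|\le\mu$, such that
$$
|S|^{d^2}\le\sum_{X,Y}a(X)b(Y)e_p(\Phi(X,Y))\le p^{d/2}\sum\mu^2\le d!\,p^{-d/2}.
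$$
The middle step uses the Cauchy--Schwarz inequality and Parseval's identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
For the upper bound we may assume that $p$ is odd, by Theorem~\ref{B}. Let $g$ have type $(d,V)$, and suppose that $g$ is shallow or $|I(g)|>1/e$. We claim that
\begin{equation}\label{limit}
E(g)\le(1/e+o(1))d^2\qquad\text{as }d\to\infty,
\end{equation}
uniformly in $p$ and $g$.

Suppose that $g$ is shallow. We may assume that $V=1$ and $p\ge d+3$, as otherwise $E(g)\le d+3$. Then Lemma~\ref{shallow} applies, with $\deg F=d+1$. If $p\le(d+1)^2$, Lemma~\ref{bilinear} and Stirling's formula give
$$
E(g)\le p|I(g)|^d\le(d+1)(d!)^{1/d}\sim d^2/e.
$$
If $p>(d+1)^2$, then
$$
E(g)\le p\Big(\frac d{\sqrt p}\Big)^{d+1}\le(d+1)^2\Big(\frac d{d+1}\Big)^{d+1}\le\frac{(d+1)^2}e.
$$

Suppose that $g$ is not shallow, so that $|I(g)|>1/e$. Then $p<ed$ by \eqref{step}, and we use Lemma~\ref{large}. If $m=0$, then $E(g)\ll d^{3/2}$. If $m=1$, then $E(g)\le d^2(1+1/d)^{1-d}\sim d^2/e$. If $m\ge2$, then $y\in[1+2/d,e]$, and the bound in part (d) is a log-convex function of $y$. At the left endpoint it is asymptotic to $d^2/e^2$. At the right endpoint it tends to zero, because $3^{(e-1)/2}<e$. This proves \eqref{limit}.

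Now let $f$ have degree $d+1$, and let $\epsilon>0$. Lemma~\ref{descent} with $\theta=1/e$ gives $E(f)\le(d/d')E(g)$. If $d'$ exceeds some $d_\epsilon$, this is at most $(1/e+\epsilon)d^2$ by \eqref{limit}. Otherwise it is at most $d_\epsilon d$ by \eqref{main}. The upper bound follows.

For the lower bound, take $n=p$ odd, and let $f_*(x)=(x^p-px)/p^3$. If $p\nmid c$, then $f_*(c+px)-f_*(c)\in\Zp[x]$ by Fermat's little theorem, so $\chi(f_*)$ is constant on $c+p\Zp$. On the other hand, $f_*(px)=p^{p-3}x^p-x/p$, so $\chi(f_*)$ has integral zero over $p\Zp$. Let $f=f_*+G/p$, where $G\in\Z[x]$ has degree less than $p$. This multiplies $\chi(f_*)$ by a $p$th root of unity on each residue class, and by interpolation these roots can be chosen freely. We choose them so that $\operatorname{Re}\chi(f)\ge\cos(\pi/p)$ on every nonzero class. As $|p!\,a_p|_p=p^2$, we obtain
$$
M(p,p)\ge p^2\Big(\Big(1-\frac1p\Big)\cos\frac\pi p\Big)^p\sim\frac{p^2}e.\qedhere
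$$
\end{proof}

\end{document}
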